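# Quantum control of causal order without the closed-lab assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Process matrices describe how local quantum operations can be connected when no causal order is assumed. The processes realizable in a classical spacetime are known to be the quantum circuits with quantum control of causal order (QC-QCs), provided that the labs are perfectly closed: each agent receives exactly one message and then answers it.

We show that the same class is obtained when agents may act many times. A process acts on local operations with ancillas of any dimension $D$. We prove that if an arbitrary causal box reproduces this action with error $\varepsilon$, using at most $q$ messages per agent, then the process lies within $\varepsilon+O(\sqrt{q/D})$ of a QC-QC. The bound does not depend on the spacetime or on the memory of the box. A dichotomy follows. A QC-QC needs one message per agent for every $D$. Every other process needs, at small fixed error, at least of order $D$ messages, and of order $D^2$ messages suffice.

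We also treat agents with arbitrary memory whose labs fail to be closed with probability $\delta$. Their behavior is within $\delta$ of that of a QC-QC, and this bound is optimal.

# Part I. Introduction

In ordinary quantum theory, operations are composed along a circuit, which fixes who can influence whom. The process matrix framework [4] keeps quantum theory inside each lab and gives up the circuit. It contains the quantum switch [5], where a qubit controls the order of two operations. It also contains processes that violate causal inequalities, such as the Lugano process [6]. One would like to know which of these can be built in a classical spacetime.

The question has been approached from two sides. From below, QC-QCs [7] (see also [8]) form a large class of processes with an explicit implementation. From above, causal boxes [9, 10] describe the quantum protocols compatible with a fixed light cone structure.

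Salzger [1] connected the two by means of process boxes, which are causal boxes subject to closed-lab constraints. He showed that every QC-QC is a process box (see also [2]). He obtained the converse for fully active agents, under a conjecture about the set of spacetime positions. The strongest result to date is due to Salzger and Vilasini [3]: on a finite spacetime, every protocol that satisfies two closed-lab conditions, Acting Once and Local Order, behaves as a QC-QC. They name the relaxation of these conditions as a direction for further work.

There are two reasons to relax them. First, no experiment can establish that they hold exactly. Second, nothing about spacetime prevents a device from being used twice. Circuits that reproduce noncausal processes by repeated use of local operations are known [11, 12]. It could therefore be that QC-QCs are singled out only by the rule of acting once, and that ten messages per agent give a larger class.

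In this work we show that this is not so. The definition of a process requires it to act on operations that carry ancillas. A protocol that meets this requirement with a bounded number of messages can only realize a QC-QC.

Repeated calls have been studied for the quantum switch. Bavaresco et al. [13] proved an exponential lower bound when one of its two channels is called once, and recent work allows many calls to both [14–16]. Those results concern ordinary circuits calling noisy channels whose environments are out of reach. A causal box in our setting holds the environments and can call an agent in superposition with the vacuum, so the switch costs it one message per agent. To our knowledge, no lower bound was known in this model for general processes outside the QC-QC class.

Our proof borrows ideas from cryptography and query complexity. Using a quantum token to make a stateless device work only once is the idea of Broadbent, Gharibian and Zhou [17], whose security analysis concerns classical queries. We also use random-code authentication [18] and the purification of a random oracle [19]. Our errors accumulate in probability instead of amplitude, an effect familiar from search with a faulty oracle [20].

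## 1 Summary of contributions

Sections 2 and 3 review the frameworks, and Section 4 defines realizations with many messages. There are three main results.

- Section 5 shows that the branch of any protocol in which every agent acts once is dominated by a QC-QC. This gives an optimal robust version of the closed-lab theorem (Theorem 1).
- Section 6 removes the assumption that agents act once (Theorem 2 and Corollary 1).
- Section 7 bounds the number of messages needed for every process that is not a QC-QC (Corollary 2).

All proofs are in the Appendix.

# Part II. Review

## 2 Process matrices

### 2.1 The general framework

We use the same letter for a system and its Hilbert space, and write $XY$ for $X\otimes Y$. The vector $|\Phi\rangle$ is the normalized maximally entangled state, and $\Phi$ is its projector. The distance between channels is $d(\mathcal E,\mathcal E')=\frac12\|\mathcal E-\mathcal E'\|_\diamond$.

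There are agents $k\in\mathcal N=\{1,\dots,N\}$ with inputs $I_k$ and outputs $O_k$, a global past $P$ and a global future $F$. All of these spaces are finite-dimensional. For $\mathcal K\subseteq\mathcal N$ put $(IO)_{\mathcal K}=\bigotimes_{k\in\mathcal K}I_kO_k$.

Let $W=\operatorname{tr}_\alpha|w\rangle\langle w|$ be a positive operator on $P(IO)_{\mathcal N}F$. Let $V_k:I_kX_k\to O_kY_k$ be linear maps with ancillas $X_k,Y_k$, and write $X=X_1\cdots X_N$ and $Y=Y_1\cdots Y_N$. Contracting the $I_k$ and $O_k$ indices of $|w\rangle$ with those of $V_k$ (the link product) gives an operator $w[V]:PX\to FY\alpha$. We set
$$W[V](\rho)=\operatorname{tr}_\alpha\, w[V]\,\rho\, w[V]^\dagger .$$
This is linear in $W$, so $W\le W'$ implies that $W'[V]-W[V]$ is completely positive.

The operator $W$ is a *process matrix* if $W[V]$ is trace preserving for all ancillas and all isometries $V_k$ [4, 21]. Isometries cover all instruments, since outcomes and environments can be placed in $Y_k$.

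### 2.2 Quantum circuits with quantum control of causal order

**Definition 1 (Characterization of QC-QCs [7]).** Given $W\ge0$ and operators $W_{(\mathcal K,k)}\ge0$ on $P(IO)_{\mathcal K}I_k$ for $k\notin\mathcal K$, put
$$\mathrm{In}_\emptyset=\mathbb 1^P,\qquad \mathrm{In}_{\mathcal K}=\sum_{k\in\mathcal K}W_{(\mathcal K\setminus k,k)}\otimes\mathbb 1^{O_k}\quad(\mathcal K\ne\emptyset),$$
$$\mathrm{Out}_{\mathcal N}=\operatorname{tr}_FW,\qquad \mathrm{Out}_{\mathcal K}=\sum_{k\notin\mathcal K}\operatorname{tr}_{I_k}W_{(\mathcal K,k)}\quad(\mathcal K\ne\mathcal N).$$
Then $W$ is a QC-QC if and only if the $W_{(\mathcal K,k)}$ can be chosen such that $\mathrm{Out}_{\mathcal K}=\mathrm{In}_{\mathcal K}$ for all $\mathcal K\subseteq\mathcal N$.

These equations bound the traces of all operators involved, so the QC-QCs form a compact set. QC-QCs satisfy all causal inequalities [7].

## 3 Causal boxes

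A causal box [9] is defined on a countable partially ordered set $\mathcal T$ of positions. A wire with message space $M$ carries the Fock space $\bigoplus_{m\ge0}\vee^m(M\otimes\ell^2(\mathcal T))$, whose vacuum is $|\Omega\rangle$. This space factorizes over disjoint sets of positions.

A *cut* is a downward closed subset of $\mathcal T$. The outputs of a box in a bounded cut $\mathcal C$ depend only on its inputs in a smaller cut $\chi(\mathcal C)$. Iterating $\chi$ removes any given point of $\mathcal C$ after finitely many steps.

We assume that $\mathcal T$ has a least element $t_P$ and a greatest element $t_F$, where the experiment begins and ends. Every nonempty cut contains $t_P$, so $\chi^L(\mathcal T)=\emptyset$ for some $L$. The cuts $\mathcal C_n=\chi^{L-n}(\mathcal T)$ therefore divide $\mathcal T$ into finitely many slices $\mathcal T_n=\mathcal C_n\setminus\mathcal C_{n-1}$.

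Every box has a *sequence representation* [9]. This is a purification by consecutive isometries, the $n$-th of which maps a memory and the inputs in $\mathcal T_{n-1}$ to a memory and the outputs in $\mathcal T_n$. The memories may be infinite-dimensional.

# Part III. Results

## 4 Realizing processes with many messages

We first say what it means to realize a process when agents can be called repeatedly.

**Definition 2 (Protocols).** A protocol is a causal box $\Lambda$ that receives $PX$ at $t_P$ and outputs $FY$ at $t_F$. It sends messages in $I_kX_k$ to agent $k$ at positions $\mathcal T^I_k$, and receives messages in $O_kY_k$ at positions $\mathcal T^O_k$. These positions are related by a bijection $\mathcal O_k:\mathcal T^I_k\to\mathcal T^O_k$ with $\mathcal O_k(t)>t$.

An agent with operation $V_k$ applies $V_k$ to every message, moves it from $t$ to $\mathcal O_k(t)$, and leaves the vacuum unchanged. The resulting channel from $PX$ to $FY$ is $\Lambda[V]$.

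On one-message states these are the local operations of [1]. Here, however, the box may send any number of messages, in any superposition of numbers and positions, and may skip agents. It also holds all ancillas. This only helps the box, which can imitate an agent who keeps part of the output by storing that part untouched.

To count messages, we add their number coherently to one counter per agent and read the counters at the end. This does not record when the messages were sent.

**Definition 3 (Realization and budget).** A protocol *realizes $W$ at size $D$ with error $\varepsilon$* if $\dim X_k=D$, $\dim Y_k=(1+\dim I_k)D$, and
$$d(\Lambda[V],W[V])\le\varepsilon\quad\text{for all isometries }V_1,\dots,V_N .$$
It has *budget* $(q,\tau)$, for an integer $q\ge1$, if for all operations and inputs the probability that some counter exceeds $q$ is at most $\tau$.

The protocol and its spacetime may depend on $W$ and $D$, but not on $V$. We compare processes by how well agents can tell them apart.

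**Definition 4 (Distance between processes).** For $r\ge\max_k\dim(I_kO_k)$, let
$$\Delta_r(W,W')=\sup_A\, d(W[A],W'[A]),$$
where the supremum is over isometries $A_k:I_kS_k\to O_kE_k$ with $\dim S_k,\dim E_k\le r$. Let $\Delta_r(W)$ be the minimum of $\Delta_r(W,W')$ over QC-QCs $W'$.

If each agent stores the input and emits half of a maximally entangled state, the Choi matrix of $W[A]$ is proportional to $W$. Hence $\Delta_r$ is a metric, and $\Delta_r(W)=0$ exactly when $W$ is a QC-QC.

It will be convenient to deliver messages one at a time.

**Definition 5 (Slot circuits).** For $A_k:I_k\to O_k$, let $\bar A_k=|\Omega\rangle\langle\Omega|\oplus A_k$. A slot circuit consists of agents $k_1,\dots,k_T$, with repetitions allowed, and isometries $B_0,\dots,B_T$. It produces the operator
$$B_T\,\bar A_{k_T}B_{T-1}\cdots\bar A_{k_1}B_0:\;P\to F\alpha. \tag{1}$$
Here $\bar A_{k_t}$ acts on a *slot* $\mathbb C|\Omega\rangle\oplus I_{k_t}$ and leaves a memory $M_t$ untouched. The slot is *occupied* on the summand $I_{k_t}$.

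**Lemma 1 (Unrolling a protocol).** *Suppose that a protocol with budget $(q,\tau)$ realizes $W$ at size $D$ with error $\varepsilon$. Then a slot circuit from $PX$ to $FY$, with messages $I_kX_k\to O_kY_k$, does so with error $\varepsilon+\tau$. Whatever devices are placed in its slots, the occupation probabilities of the slots of each agent sum to at most $q$.*

## 5 Mapping causal boxes to QC-QCs

### 5.1 The single-pass part

The operator (1) is a polynomial in the entries of $A_1,\dots,A_N$. Its part of degree one in every $A_k$ is the branch in which each agent is called exactly once. Being multilinear, this part equals $w^{(1)}[A]$ for some vector $|w^{(1)}\rangle$. We call $W^{(1)}=\operatorname{tr}_\alpha|w^{(1)}\rangle\langle w^{(1)}|$ the *single-pass part* of the circuit. It need not be a process matrix.

**Proposition 1 (Domination by a QC-QC).** *For every slot circuit there is a QC-QC $W'$ with $W^{(1)}\le W'$.*

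As in [1, 8], we keep track of the set of agents who have acted. The equations of Definition 1 say that weight is conserved as this set grows. In a general circuit, weight is lost when an agent is called twice or never. The equations then become inequalities, and the lost weight can be added back.

### 5.2 Approximately closed labs

In this subsection $\mathcal T$ is finite and $X,Y$ are trivial. Each agent may be an *arbitrary* causal box, with memory and position-dependent behavior, that releases a result $Z_k$ at $t_F$.

We equip each lab with a monitor. It counts the messages received. For each $t\in\mathcal T_k^I$ it also stores the number received at $t$ minus the number sent at $\mathcal O_k(t)$. These registers are updated coherently and read at the end. A run is *closed* if all counts are 1 and all differences are 0. In closed runs the monitors end in one fixed state, so they preserve superpositions of orders.

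**Theorem 1 (Robust closed-lab theorem).** *For every box $\Lambda$ there is a QC-QC $W'$, whose messages include a position label, with the following property. Each agent box can be assigned a local operation, depending on that agent box alone, such that for all agent boxes and inputs, the monitored experiment and $W'$ produce states on $FZ_1\cdots Z_N$ at trace distance at most*
$$\delta=\Pr[\text{the run is not closed}].$$

For $\delta=0$ the monitors have no effect, and we recover the conclusion of [3], with local order formulated as in [1]. In general, a game with causal bound $\beta$ is won with probability at most $\beta+\bar\delta$, where $\bar\delta$ is the average of $\delta$ over the settings.

**Example 1 (Optimality).** Alice and Bob hold uniform bits $x,y$, and each must guess the other's bit. The causal bound is $1/2$ [22]. Let the box call Alice, carry $x$ to Bob and collect $y$. If $y=1$, it sends Alice a second message with probability $p$. Alice guesses 1 exactly when this message arrives. They win with probability $(1+p)/2$, and $\bar\delta=p/2$. The bound is therefore attained.

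## 6 Removing the assumption of acting once

### 6.1 Operations that close their own lab

Theorem 1 says nothing about a protocol that always calls its agents several times. To treat such protocols, we use the fact that they must work for all operations. Among these are operations that can only be used once.

Fix an agent and omit the index $k$. Let $A:IS\to OE$ be an isometry with $\dim S,\dim E\le r\le D$. Write $Y=Y^+\oplus Y^-$ with $Y^+\cong\mathbb C^D$ and $Y^-\cong IX$. Let $C_-$ be the isometry that hands a message back unprocessed:
$$C_-|\psi\rangle^{IX}=|0\rangle^O|\psi\rangle^{Y^-},\qquad C_-|\Omega\rangle=|\Omega\rangle .$$
For isometries $G:S\to X$ and $H:E\to Y^+$, which we call *keys*, define
$$V=HAG^\dagger+C_-(\mathbb 1-GG^\dagger):\;IX\to OY. \tag{2}$$
The two terms have complementary supports and orthogonal ranges, so $V$ is an isometry. It satisfies $VG=HA$. A state in the range of $G$ serves as a token, which is spent when $A$ is applied.

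We compare two agents.

**The guarded agent** draws independent Haar-random keys.

1. At the start, she applies $G$ to $S$ and hands $X$ to the circuit.
2. In each slot she applies $\bar V$.
3. At the end she receives $Y$ and applies the isometry $H^\dagger\oplus(\mathbb 1-HH^\dagger):Y\to E\oplus Y$. The first summand is called *success*.

**The closed agent** has no keys. She has a memory $RS\oplus R'E\oplus\mathbb C|\mathrm{done}\rangle$ with $R,R'\cong\mathbb C^D$. Its first two summands are called *unused* and *used*.

1. At the start, she keeps $S$, prepares $|\Phi\rangle^{XR}$ and hands over $X$.
2. In each slot, let $\tilde\Pi$ project onto the states where the slot is occupied, the memory is unused and $XR$ is in $|\Phi\rangle$. On the kernel of $\tilde\Pi$ she applies $C_-$. On its range she applies
$$\tilde C_+:\;|\Phi\rangle^{XR}|\psi\rangle^{IS}\mapsto|\Phi\rangle^{Y^+R'}\otimes A|\psi\rangle .$$
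3. At the end she tests coherently whether the memory is used and $Y^+R'$ is in $|\Phi\rangle$. If so, she releases $E$ as a success and her memory becomes $|\mathrm{done}\rangle$. Otherwise she places $Y$ in the second summand of $E\oplus Y$.

The closed agent applies $A$ at most once, and the circuit never touches her systems $S$ and $E$.

**Lemma 2 (A token closes the lab).** *Let any sequence of isometries supply $S$ and interact with one of these two agents. Suppose that, with the closed agent, the occupation probabilities of the slots sum to at most $q$, where $q\ge1$. After the keys or the agent's memory are discarded, the two final states are at trace distance at most $\sqrt{18qr/D}$.*

### 6.2 The main result

**Theorem 2 (QC-QC description of many-message protocols).** *Suppose that a protocol with budget $(q,\tau)$ realizes an $N$-partite process $W$ at size $D$ with error $\varepsilon$. Then there is a QC-QC $W'$, on the same spaces as $W$, such that for all $r$ as in Definition 4*
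$$\Delta_r(W,W')\le\varepsilon+\tau+N\sqrt{\frac{18\,q\,r}{D}}. \tag{3}$$

The idea is to run the protocol with guarded agents, where correctness forces it to produce $W[A]$. By Lemma 2 we can replace them by closed agents, and Proposition 1 then supplies the QC-QC.

**Corollary 1 (Characterization of realizable processes).** *For a process $W$, the following are equivalent.*

1. *$W$ is a QC-QC.*
2. *For every $D$, a protocol with one message per agent realizes $W$ at size $D$ exactly.*
3. *There are protocols realizing $W$ at sizes $D\to\infty$, with errors tending to zero, whose worst-case expected number of messages is $o(D)$.*

## 7 The cost of going beyond QC-QCs

Some relation between $q$ and $D$ is necessary in Theorem 2, because enough messages make every process realizable.

**Proposition 2 (Realizing arbitrary processes).** *For every process $W$ there is a constant $c_W$ such that, for all $D$ and $0<\varepsilon<1$, a protocol with at most $c_WD^2/\varepsilon$ messages per agent realizes $W$ at size $D$ with error $\varepsilon$.*

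Let $q_\varepsilon(W,D)$ be the least $q$ for which a protocol with budget $(q,0)$ realizes $W$ at size $D$ with error $\varepsilon$.

**Corollary 2 (Dichotomy).** *If $W$ is a QC-QC, then $q_0(W,D)=1$ for all $D$. Otherwise $\Delta_r(W)>0$, and for $0<\varepsilon<\Delta_r(W)$*
$$\frac{(\Delta_r(W)-\varepsilon)^2}{18N^2r}\,D\;\le\;q_\varepsilon(W,D)\;\le\;\frac{c_W}{\varepsilon}\,D^2 .$$

The cost is thus either one message or exponential in the number of ancilla qubits. The lower bound does not require $W$ to violate a causal inequality, but a violation makes it explicit.

**Example 2 (The Lugano process).** In this process [6], agent $k\in\mathbb Z_3$ receives the bit $\neg o_{k+1}\wedge o_{k+2}$, where $o_j$ is the output of agent $j$. Give the agents uniform bits $x_k$ and ask each to announce $\neg x_{k+1}\wedge x_{k+2}$. With the operations $|i\rangle\mapsto|x_k\rangle^{O_k}|i\rangle^{E_k}$ they always win.

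In a causal strategy, the first agent is right with probability at most $3/4$. Hence $\Delta_4(W)\ge1/4$. Any realization with error $\varepsilon<1/4$ therefore needs $q\ge(1/4-\varepsilon)^2D/648$.

**Remark (Inverses).** Our agents only run their operations forwards. If the box could also call the inverse of a unitary extension of $V_k$, it could recover a spent token. The second step in the proof of Proposition 2 shows that a number of calls independent of $D$ would then suffice for every process. Simulations that use inverses, or that serve a fixed dimension, are therefore consistent with Corollary 2.

# Part IV. Conclusion

Earlier derivations of QC-QCs from relativistic causality assumed that every agent acts exactly once. We have shown that this assumption can be dropped when a protocol must reproduce the action of a process on ancillas. QC-QCs are exactly the processes that a classical spacetime supports at a cost that does not grow with the ancillas. For experiments with a fixed set of operations, Theorem 1 replaces perfect closure of the labs by a probability that can be measured.

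Three questions remain open. The first is the true growth rate in Corollary 2, which lies between $D$ and $D^2$. The second is whether Theorem 2 holds when correctness is required only for unitary operations, since the operations (2) are not unitary. The third is whether there is a similar theorem for indefinite spacetimes, where no sequence representation is available.

# Part V. Appendix

## A Auxiliary facts

We use two elementary facts. First, an isometry defined on a closed subspace extends to the whole space, by moving the orthogonal complement into a fresh junk register. Second:

**Common part.** If two states both dominate a positive operator of trace $1-\delta$, their trace distance is at most $\delta$. Indeed, their difference is a difference of two positive operators of trace $\delta$.

**Lemma 3 (Random isometries).** *Let $G:S\to X$ be a Haar-random isometry, with $\dim S=s\le D=\dim X$ and $D\ge2$. Let $L^2$ be the space of square-integrable functions of $G$, and let $\Pi=GG^\dagger$ act pointwise on $X\otimes L^2$. Define $J:RS\to L^2$ by $J|x,a\rangle=\sqrt D\,G_{xa}$. Then $J$ is an isometry, and*

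1. *$J\,|\Phi\rangle^{XR}|a\rangle=G|a\rangle$;*
2. *$\|\Pi J(\mathbb 1-\Phi^{XR})\|^2\le s/D$;*
3. *$\|\Pi\psi\|^2=(s/D)\|\psi\|^2$ for every vector $\psi$ that does not depend on $G$.*

*Proof.* The identity $\mathbb E\,\overline{G_{xa}}G_{x'a'}=\delta_{xx'}\delta_{aa'}/D$ shows that $J$ is an isometry and gives 3. Statement 1 follows from the definition of $J$.

For 2, put $Q=J^\dagger\Pi J$, acting on $XRS$. For unitaries $U,U'$, the unitary $f(G)\mapsto Uf(U^\dagger GU')$ commutes with $\Pi$, and $J$ intertwines it with $U\otimes\bar U\otimes U'$. By Schur's lemma and statement 1,
$$Q=\big(\Phi+\kappa(\mathbb 1-\Phi)\big)\otimes\mathbb 1^S$$
for some $\kappa$. Moreover,
$$\operatorname{tr}Q=D\,\mathbb E\Big[\sum_{x,a}|G_{xa}|^2\operatorname{tr}GG^\dagger\Big]=Ds^2 .$$
Hence $\kappa=(Ds-1)/(D^2-1)\le s/D$. ∎

## B Proofs of results

### B.1 Proofs for Section 4

**Proof of Lemma 1.** Take a sequence representation of $\Lambda$. A reply in $\mathcal T_n$ answers a message in $\mathcal C_n$, because cuts are downward closed. It is therefore available when the next isometry needs it. Evaluating slice by slice gives an isometry $K(V):PX\to FY\alpha$ that purifies $\Lambda[V]$.

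*Adding counters.* Let $K_m(V)$ be the branch with final counts $m\in\mathbb N^N$. Multiplying each $V_k$ by a phase $z_k$ multiplies this branch by $\prod_kz_k^{m_k}$. The $K_m(V)$ are thus the Fourier coefficients of the strongly continuous function $z\mapsto K(zV)$. By Parseval's identity, the protocol with counters implements
$$\sum_m\operatorname{tr}_\alpha K_m(V)(\cdot)K_m(V)^\dagger=\mathbb E_z\,\Lambda[zV].$$
Since $W[zV]=W[V]$, this channel is within $\varepsilon$ of $W[V]$.

*Enforcing the budget.* Whenever the messages of a slice would take a counter above $q$, let the box abort instead. It moves the messages to junk, records the abort, sends nothing further, and finally outputs a fixed state. The branches with all $m_k\le q$ are unchanged. They form a common part of weight at least $1-\tau$, so the error is now at most $\varepsilon+\tau$.

*Introducing slots.* In each slice, the wire to agent $k$ carries at most $q$ messages. Pad each $m$-message state with $q-m$ vacuum factors. This is an isometry into $(\mathbb C|\Omega\rangle\oplus I_kX_k\otimes\ell^2(\mathcal T))^{\otimes q}$. Keep the position labels in memory and pass the contents through $q$ consecutive slots. Then relabel the positions by $\mathcal O_k$, undo the padding, and store the replies until they are due.

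Undoing the padding is isometric on a subspace that contains every state reached with the maps $\bar V_k$, since $V_k^{\otimes m}$ preserves symmetry. Extend it to the whole space without touching the counters. As $\mathcal O_k$ is injective, replies to different slices occupy different tensor factors of the Fock space. We obtain a slot circuit with the same channel.

For any devices in the slots, the number of occupied slots of agent $k$ in a slice equals the increment of her counter. The occupation probabilities therefore sum to the expected final count, which is at most $q$. ∎

### B.2 Proofs for Section 5

**Proof of Proposition 1.** Fix $\mathcal K\subseteq\mathcal N$ and $1\le t\le T+1$. Consider the part of $B_{t-1}\bar A_{k_{t-1}}\cdots B_0$ that has degree one in $A_k$ for $k\in\mathcal K$ and degree zero in the other operations. It is the contraction of the $A_k$, $k\in\mathcal K$, with a vector $|w_t^{\mathcal K}\rangle$. This vector lives on $P(IO)_{\mathcal K}$ together with the slot and $M_t$, or together with $F\alpha$ if $t=T+1$.

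For $t\le T$, separate the empty and occupied parts of the slot:
$$|w_t^{\mathcal K}\rangle=|u_t^{\mathcal K}\rangle|\Omega\rangle+|v_t^{\mathcal K}\rangle .$$
Put $k=k_t$ and let $[\cdot]$ denote an indicator. Then
$$|w_{t+1}^{\mathcal K}\rangle=B_t\Big(|u_t^{\mathcal K}\rangle|\Omega\rangle+[k\in\mathcal K]\;|v_t^{\mathcal K\setminus k}\rangle\otimes\sum_o|o\rangle^{O_k}|o\rangle^{\rm slot}\Big),$$
where the old slot content of $|v_t^{\mathcal K\setminus k}\rangle$ has become the factor $I_k$.

Let $\rho_t^{\mathcal K}$ be the marginal of $|w_t^{\mathcal K}\rangle$ on $P(IO)_{\mathcal K}$, and let $\nu_t^{\mathcal K}=\operatorname{tr}_{M_t}|v_t^{\mathcal K}\rangle\langle v_t^{\mathcal K}|$. The two terms in the bracket are orthogonal in the slot. The isometry $B_t$ acts only on systems that are traced out. Therefore
$$\rho_{t+1}^{\mathcal K}=\rho_t^{\mathcal K}-\operatorname{tr}_{\rm slot}\nu_t^{\mathcal K}+[k\in\mathcal K]\;\nu_t^{\mathcal K\setminus k}\otimes\mathbb 1^{O_k}. \tag{4}$$

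For $k\notin\mathcal K$ define $W_{(\mathcal K,k)}=\sum_{t:\,k_t=k}\nu_t^{\mathcal K}$. Initially $\rho_1^\emptyset=\mathbb 1^P$, and all other $\rho_1^{\mathcal K}$ vanish. Summing (4) over $t$ gives
$$\rho_{T+1}^{\mathcal K}+\sum_t\operatorname{tr}_{\rm slot}\nu_t^{\mathcal K}=\mathrm{In}_{\mathcal K}.$$
All terms on the left are positive. For $\mathcal K\ne\mathcal N$, those with $k_t\notin\mathcal K$ sum to $\mathrm{Out}_{\mathcal K}$. For $\mathcal K=\mathcal N$, the first term is $\operatorname{tr}_FW^{(1)}$. With $W=W^{(1)}$ in Definition 1, we thus have $\mathrm{Out}_{\mathcal K}\le\mathrm{In}_{\mathcal K}$ for every $\mathcal K$.

Now go through the sets $\mathcal K\ne\mathcal N$ in order of increasing size. For each, choose some $k\notin\mathcal K$ and add $(\mathrm{In}_{\mathcal K}-\mathrm{Out}_{\mathcal K})\otimes|0\rangle\langle0|^{I_k}$ to $W_{(\mathcal K,k)}$. This gives equality at $\mathcal K$. Its only other effect is to increase $\mathrm{In}_{\mathcal K\cup k}$, so the remaining inequalities persist. At the end,
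$$W'=W^{(1)}+(\mathrm{In}_{\mathcal N}-\operatorname{tr}_FW^{(1)})\otimes|0\rangle\langle0|^F$$
satisfies Definition 1 and dominates $W^{(1)}$. ∎

**Proof of Theorem 1.** Apply the construction of Lemma 1 to $\Lambda$ with $q=1$, but pass the position labels through the slots. Replies whose label lies outside the current slice go to junk. Let $W^{(1)}\le W'$ be given by Proposition 1.

Purify the box of agent $k$ to an isometry whose additional output $E_k$ contains $Z_k$. Let $A_{k,t}:I_k\to O_kE_k$ be its block from exactly one input message, at $t$, to exactly one output message, at $\mathcal O_k(t)$. Each block is a contraction, and hence so is
$$A_k=\sum_tA_{k,t}\otimes|t\rangle\langle t| .$$

Composition of boxes is contraction over the connected wires [1, 9]. Reading the outcome "closed" projects these wires onto the patterns just described and leaves the monitors in a fixed state. The closed branch is therefore the sum, over $(t_1,\dots,t_N)$, of the corresponding block of the purified $\Lambda$ contracted with $\bigotimes_kA_{k,t_k}$. This sum is $w^{(1)}[A]$.

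Complete $A_k$ to an isometry $\hat A_k$ by adding a branch that applies $(\mathbb 1-A_k^\dagger A_k)^{1/2}$, emits a fixed output and result, and stores the input in a new orthogonal sector of the discarded part of $E_k$. On $FZ_1\cdots Z_N$ we then have
$$W'[\hat A](\rho)\ge W'[A](\rho)\ge W^{(1)}[A](\rho).$$
The last operator has trace $1-\delta$ and is also dominated by the output of the monitored experiment. It is a common part, which proves the bound.

Finally, as in Lemma 1, the branches of the monitors are the Fourier coefficients of a continuous function of phases, whose value at trivial phases is the unmonitored state vector. If $\delta=0$, only the closed branch is nonzero, so it equals that vector. ∎

### B.3 Proofs for Section 6

**Proof of Lemma 2.** The bound is trivial for $D=1$, so let $D\ge2$. Purify the keys by a register $L^2$ of functions of $(G,H)$, initially in the constant function $1$. Embed the memory of the closed agent into $L^2$ by
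$$J|x,a\rangle^{RS}=\sqrt D\,G_{xa},\qquad J|y,e\rangle^{R'E}=\sqrt D\,H_{ye},\qquad J|\mathrm{done}\rangle=1 .$$
The three ranges are orthogonal by phase invariance of the Haar measure, so $J$ is an isometry.

Let $\Psi$ and $\tilde\Psi$ be the global state vectors with the guarded and the closed agent, and put $\xi=\Psi-J\tilde\Psi$. After step 1 we have $\xi=0$, by Lemma 3.1.

Say that a vector has *degree $j$* if it acquires the factor $e^{ij\theta}$ under $H\mapsto e^{i\theta}H$. Different degrees are orthogonal. Before step 3, only degrees $j\ge0$ occur. Write $\xi_j$ for the component of degree $j$, and define
$$\|\xi\|_*^2=\sum_jc_j\|\xi_j\|^2,\qquad c_0=4,\quad c_1=2,\quad c_j=1\ \ (j\ge2).$$
The isometries between slots do not act on $L^2$, so they preserve $\|\xi\|_*$.

*One slot.* Let $\Pi$ project onto an occupied slot with $X$ in the range of $G$, and put $C_+=HAG^\dagger$. The two agents apply
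$$C=C_+\Pi+C_-(\mathbb 1-\Pi),\qquad\tilde C=\tilde C_+\tilde\Pi+C_-(\mathbb 1-\tilde\Pi).$$
Lemma 3.1, applied to $G$ and to $H$, gives $\Pi J\tilde\Pi=J\tilde\Pi$ and $C_+J\tilde\Pi=J\tilde C_+\tilde\Pi$. Also, $C_-$ commutes with $J$. Setting $b=\Pi J(\mathbb 1-\tilde\Pi)\tilde\Psi$, we obtain
$$CJ\tilde\Psi=J\tilde C\tilde\Psi+C_+b-C_-b. \tag{5}$$

The vector $b$ has a component $b_0$ coming from the unused sector and a component $b_1$ coming from the used sector. Lemma 3.2 bounds the first. Lemma 3.3 bounds the second, since the image of the used sector does not depend on $G$. If $p$ is the occupation probability of the slot in $\tilde\Psi$, then
$$\|b\|^2\le p\,r/D. \tag{6}$$

Put $a=\Pi\xi$. By (5), the error after the slot is
$$\xi'=C_+(a+b)+C_-\big((\mathbb 1-\Pi)\xi-b\big).$$
The map $C_+$ is isometric on the range of $\Pi$ and raises the degree by one. The maps $\Pi$ and $C_-$ preserve the degree. The ranges of $C_+$ and $C_-$ are orthogonal, and $b_j\perp(\mathbb 1-\Pi)\xi_j$. Hence
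$$\|\xi'\|_*^2-\|\xi\|_*^2=\sum_j\Big(c_{j+1}\|a_j+b_j\|^2-c_j\|a_j\|^2+c_j\|b_j\|^2\Big).$$
The terms with $j\ge2$ vanish. For $j=0,1$ we have $c_j=2c_{j+1}$. Using $\|a_j+b_j\|^2\le2\|a_j\|^2+2\|b_j\|^2$, each of these two terms is at most $2c_j\|b_j\|^2$. The total increase is therefore at most $8\|b\|^2$.

Summing (6) over the slots, we find that just before step 3
$$\|\xi\|^2\le\|\xi\|_*^2\le8qr/D .$$

*The final test.* Equation (5) holds again with the following substitutions: $\Pi=HH^\dagger$, $C_+=H^\dagger$, $C_-$ is the inclusion of $Y$ into $E\oplus Y$, and $\tilde\Pi$ is the closed agent's final test. Now Lemma 3.2 for $H$ bounds the used sector, and Lemma 3.3 bounds the unused one. Thus $\|b\|^2\le r/D$, and the error grows by at most $\|C_+b-C_-b\|=\sqrt2\|b\|$. Finally,
$$\|\xi\|\le\sqrt{8qr/D}+\sqrt{2r/D}\le\sqrt{18qr/D}.$$
The trace distance of two pure states is at most the norm of their difference, and it does not increase when $L^2$ is discarded. ∎

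**Proof of Theorem 2.** Take the slot circuit of Lemma 1.

*Construction of $W'$.* Connect the circuit to $N$ closed agents, and regard everything except $A_k$, $S_k$ and $E_k$ as part of the circuit. We check that this gives a slot circuit from $P$ to $F$ with messages $I_k\to O_k$.

The new circuit holds the registers $R_k\oplus R_k'\oplus\mathbb C|\mathrm{done}\rangle$. Let $|*\rangle$ be an additional memory state. Before each slot it applies
$$|i\rangle^{I}|\Phi\rangle^{XR}\mapsto|i\rangle^{\rm slot}|*\rangle,\qquad\psi\mapsto|\Omega\rangle^{\rm slot}\psi\quad(\psi\in\ker\tilde\Pi).$$
After the slot it applies
$$|o\rangle^{\rm slot}|*\rangle\mapsto|o\rangle^O|\Phi\rangle^{Y^+R'},\qquad|\Omega\rangle^{\rm slot}\psi\mapsto C_-\psi .$$
Both maps are isometries, the second on a subspace containing all reachable states. Together with $\bar A$ they implement $\tilde C$. The outcomes of the final tests are kept in $\alpha$.

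This circuit does not depend on $A_k$, $S_k$, $E_k$ or $r$. Let $W^{(1)}$ be its single-pass part, and let $W'\ge W^{(1)}$ be the QC-QC of Proposition 1.

*The estimate.* We may assume $r\le D$, since otherwise (3) is trivial. Fix isometries $A_k$ as in Definition 4, and a state $\rho$ on $PS_1\cdots S_N$ and a reference system. Put $\sigma=W[A](\rho)$.

First run the circuit of Lemma 1 with guarded agents. For each value of the keys, $V_kG_k=H_kA_k$ implies
$$W[V](G\rho G^\dagger)=H\sigma H^\dagger,\qquad G=\bigotimes_kG_k,\quad H=\bigotimes_kH_k .$$
On this state all final tests succeed and return $\sigma$. The guarded experiment therefore ends within $\varepsilon+\tau$ of $\sigma$, viewed as a state in the sector where all agents succeed.

Replace the guarded agents by closed ones, one at a time. Lemma 2 applies at each step, because the occupation bound of Lemma 1 holds for arbitrary devices. Let $\eta$ be the right-hand side of (3). The experiment with closed agents then ends within $\eta$ of $\sigma$. Let $\omega$ be the unnormalized block of its final state in which all agents succeed. Measuring whether they all succeed gives
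$$\tfrac12\|\omega-\sigma\|_1+\tfrac12(1-\operatorname{tr}\omega)\le\eta. \tag{7}$$

When all agents succeed, each $A_k$ has been applied exactly once. This branch is thus $w^{(1)}[A]$ followed by a projector on $\alpha$, and so
$$\omega\le W^{(1)}[A](\rho)\le W'[A](\rho).$$
Since $W'[A](\rho)$ is normalized, $\|W'[A](\rho)-\omega\|_1=1-\operatorname{tr}\omega$. With (7) and the triangle inequality, this gives $\frac12\|W'[A](\rho)-\sigma\|_1\le\eta$. Taking the supremum over $A$ and $\rho$ proves (3). ∎

**Proof of Corollary 1.** *1 implies 2.* Extend $W$ by identity wires that carry $X_k$ from the past to agent $k$, and $Y_k$ from agent $k$ to the future. The result is a QC-QC. To verify Definition 1, tensor $W_{(\mathcal K,k)}$ with the Choi matrices of the wires $X_j$ for $j\in\mathcal K\cup k$, with identity operators on the other past ancillas, and with identity operators on $Y_j$ for $j\in\mathcal K$. Both sides of each equation then acquire the same factor. By [1, 2], every QC-QC is reproduced exactly by a causal box that sends one message to each agent.

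*2 implies 3.* This is immediate.

*3 implies 1.* Let $\bar q=o(D)$ bound the expected total number of messages, and put $q=\lceil\sqrt{(\bar q+1)D}\,\rceil$. By Markov's inequality the protocol has budget $(q,\bar q/q)$. Both $\bar q/q$ and $q/D$ tend to zero. For fixed $r$, Theorem 2 gives $\Delta_r(W)=0$. ∎

### B.4 Proofs for Section 7

**Proof of Proposition 2.** A slot circuit is a protocol on a finite totally ordered set, so it suffices to construct one. We use two known results.

**(a) Reflection from copies [23, 24].** From $O(1/\gamma)$ copies of an unknown pure state $|\phi\rangle$, one can implement the unitary channel of $\mathbb 1-2|\phi\rangle\langle\phi|$ to diamond distance $\gamma$. The constant does not depend on the dimension.

**(b) Oblivious amplitude amplification [25].** Let $U$ be unitary and let $\Pi,\Pi'$ be projectors. Suppose $\Pi'U\Pi=\lambda M$, where $M$ is isometric on the range of $\Pi$ and $\lambda>0$ is known. Then a unitary circuit applies $M$ exactly, with $O(1/\lambda)$ uses of $U$ and $U^\dagger$. Its other gates depend only on $\lambda,\Pi,\Pi'$. The cited statement has $\lambda=\sin(\pi/2j)$ with $j$ odd, and an extra qubit lowers any $\lambda$ to the next such value.

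*First step: a reversible circuit for $V_k$.* Let $n=\dim(I_kX_k)$, and let $|v_k\rangle=(\mathbb 1\otimes V_k)|\Phi\rangle$ be the normalized Choi vector. One slot prepares $|\phi_k\rangle=(|\Omega\rangle-|v_k\rangle)/\sqrt2$. The reflection $U_k=\mathbb 1-2|\phi_k\rangle\langle\phi_k|$ is its own inverse and maps $|\Omega\rangle$ to $|v_k\rangle$.

Given an input in $I_kX_k$, prepare $|v_k\rangle$ with $U_k$. Projecting the input and the first half of $|v_k\rangle$ onto $|\Phi\rangle$ applies $V_k/n$. By (b), there is a unitary circuit $\hat V_k$ that applies $V_k$ exactly, with $O(n)$ uses of $U_k$. Its inverse has the same cost.

*Second step: applying the process.* Let $\hat w:P(IO)_{\mathcal N}\to F\alpha$ be the operator with Choi vector $|w\rangle$. For each $k$, apply $\hat V_k$ to $X_k$ and to one half of a maximally entangled pair of copies of $I_k$. Then apply a fixed unitary that has $\hat w/\|\hat w\|$ as a block to $P$, the other halves and the outputs $O_k$. The corresponding block of the whole circuit is
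$$\frac{w[V]}{\|\hat w\|\prod_k\sqrt{\dim I_k}} .$$
Since $W$ is a process, $w[V]$ is an isometry. By (b), it can be applied exactly with a number of uses of $\hat V_k$ and $\hat V_k^\dagger$ that depends only on $W$.

Altogether the circuit uses $\ell=O(D)$ reflections $U_k$, with a constant depending only on $W$. Implement each by (a) with $\gamma=\varepsilon/\ell$. The errors add to at most $\varepsilon$, and the number of slots is $O(\ell^2/\varepsilon)=O(D^2/\varepsilon)$. ∎

**Proof of Corollary 2.** The first claim is part of Corollary 1. The lower bound is (3) with $\tau=0$, solved for $q$. The upper bound is Proposition 2. ∎
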